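\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Nash}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{The Fisher Deficit and the Nash Entropy of a Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow and Koirala proved that if the Fisher metric of a Ricci flow is within \(\delta\) of the Riemannian metric at one point and scale, then the pointed Nash entropy at a comparable scale is at least \(-C\delta^{1/8}\). We give a short proof with \(\delta^{1/2}\) in place of \(\delta^{1/8}\). It rests on the convexity of the variance of a heat solution and on an Alexandrov--Bakelman--Pucci argument. One further heat-kernel estimate improves the rate to \(\delta\log(1/\delta)\).

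We also give short proofs of their converse estimate, of the monotonicity of the Fisher metric, and of their rigidity theorem. In the complete equality case the manifold itself splits, and not only its universal cover.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a closed Ricci flow \((M^n,g_r)\) with heat kernel \(K\). Each spacetime point \((x,t)\) and scale \(\tau>0\) determine a probability measure
\[
    d\nu_\tau=K(x,t;\cdot,t-\tau)\,dg_{t-\tau}=(4\pi\tau)^{-n/2}e^{-f_\tau}\,dg_{t-\tau}.
\]
Two ways to compare it with a Euclidean Gaussian are the \emph{pointed Nash entropy} and the \emph{Fisher metric},
\[
    \Nash_{x,t}(\tau)=\int_Mf_\tau\,d\nu_\tau-\frac n2,
    \qquad
    g^F_\tau=2\tau\int_Md_x\log K\otimes d_x\log K\,d\nu_\tau .
\]
The first goes back to Perelman \cite{Per} and Hein--Naber \cite{HN}, and measures collapsing in Bamler's theory \cite{BamA,BamC}. The second was introduced for Ricci flows by Chow and Koirala \cite{CK}. On \(\R^n\) one has \(\Nash=0\) and \(g^F_\tau=g_t\). In general \(\Nash\le0\), and the \emph{Fisher defect} \(D_\tau:=g_t-g^F_\tau\) is nonnegative \cite[Proposition~4.2]{BamA}. Its trace is the \emph{Fisher deficit}, written \(\delta_n^+\) in \cite{CK}.

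Our main purpose is to reprove \cite[Theorem~8.1]{CK}. That theorem says that \(\tr D_\tau\le\delta\ll1\) implies \(\Nash_{x,t}(c_n\tau)\ge-C_n\delta^{1/8}\), with no noncollapsing assumption. A qualitative version is attributed there to Yongjia Zhang. We obtain
\begin{equation}\label{eq:intro}
    \tr D_\tau\le\delta\le\delta_n
    \qquad\Longrightarrow\qquad
    \Nash_{x,t}(\tau/2)\ge-C_n\sqrt\delta .
\end{equation}

As in \cite{CK} and \cite[\S14]{BamC}, the entropy is bounded by means of an almost isometric map to \(\R^n\) and the area formula. The argument of \cite{CK} selects a good scale and a good time, and estimates the Hessian of the map. It then bounds the Wasserstein distance and the Fisher information of a cut-off push-forward measure, and applies the HWI inequality. Along the way it uses an \(L^1\)-Poincar\'e inequality, hypercontractivity, a log-Sobolev inequality, a differential Harnack estimate and Bamler's upper bound for \(K\). None of these is needed for \eqref{eq:intro}. Our proof has two steps.

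First, we take as coordinates the solutions of \(-\Delta_f\psi_i=\nabla^x_{e_i}\log K\) at scale \(\tau/2\). Their weighted Laplacians obey the sharp Euclidean \(L^2\)-bound by construction. The convexity of one function of one variable shows that their gradients are almost orthonormal.

Second, we prove an entropy inequality for an arbitrary map \(\psi\) from a closed weighted manifold to \(\R^n\). It involves only the Jacobian of \(\psi\) and \(\Delta_f\psi\), so no Hessian estimate is required. The logarithm of the Jacobian appears truncated from below, so a small set on which \(\psi\) degenerates does little harm.

Both steps adapt known ideas. The convexity is the semigroup interpolation behind the local Poincar\'e inequalities in \cite[\S4.7]{BGL} and \cite{HN}, and we apply it to the heat-score functions of \cite[\S7]{CK}. Deducing \(g^F_\tau\le g_t\) in this way is classical; see Ge \cite{Ge} for static metrics. The functions \(\psi_i\) are the velocity potentials of Gigli and Mantegazza \cite{GM}, whose metric was recently used by Kong and Zhu \cite{KZ}. The entropy inequality is modeled on Brendle's proof of the log-Sobolev inequality for submanifolds \cite{Bre}, which descends from Cabr\'e's proof of the isoperimetric inequality \cite{Cab}. What we add to that argument is the use of an arbitrary map and the truncation.

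We also treat two companion results. The converse estimate \cite[Theorem~8.3]{CK} follows from Bamler's \(\varepsilon\)-regularity theorem by applying the maximum principle twice. The rigidity theorem \cite[Theorem~4.1]{CK} follows from the scalar strong maximum principle. As in the equality case of Bobkov's inequality in \cite[\S2]{Koi}, equality produces a function with vanishing Hessian. No result of \cite{CK} is used in any proof, and we do not revisit its results on divergences and splitting maps.

Section~\ref{sec:variance} contains the consequences of convexity, Section~\ref{sec:nash} the comparison with the Nash entropy, and Section~\ref{sec:rigidity} the equality case. The longer proofs are collected in Section~\ref{sec:proofs}. The whole proof of \eqref{eq:intro} consists of Lemma~\ref{lem:convex} and \S\S\ref{pf:mono}--\ref{pf:main}.

\section{The variance of a heat solution and the Fisher metric}\label{sec:variance}

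Except in Theorem~\ref{thm:rigid}, \(M\) is closed. We also take it to be connected, since only the component of \(x\) matters. The flow is defined at least on \([t-\tau,t]\), and \(C\) denotes a constant depending only on \(n\).

\subsection{Convexity of the variance}

Write \(\Box=\partial_r-\Delta_{g_r}\), and let \(P_{s,r}\) be the heat operator from time \(s\) to time \(r\). If \(\Box v=0\), then Bochner's formula and the Ricci flow equation give
\begin{equation}\label{eq:bochner}
    \Box v^2=-2|\nabla v|^2,\qquad \Box|\nabla v|^2=-2|\nabla^2v|^2 .
\end{equation}
By Kato's inequality \(\Box\sqrt{\epsilon+|\nabla v|^2}\le0\) for all \(\epsilon>0\), so the maximum principle yields
\begin{equation}\label{eq:grad}
    |\nabla P_{s,r}\phi|\le P_{s,r}|\nabla\phi| .
\end{equation}
Integrands against \(\nu_a\) are evaluated at time \(t-a\), and \(\nu_0\) is the Dirac mass at \(x\).

\begin{lemma}\label{lem:convex}
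Let \(v=P_{t-\tau,\,\cdot}\,\phi\) with \(\phi\) smooth, and put \(m(a)=\Var_{\nu_a}(v)\) for \(0\le a\le\tau\). Then \(m\) is convex, \(m(0)=0\), and \(m'(a)=2\int_M|\nabla v|^2d\nu_a\). In particular,
\begin{equation}\label{eq:poincare}
    2\tau|\nabla v|^2(x,t)\le\Var_{\nu_\tau}(\phi)\le2\tau\int_M|\nabla\phi|^2d\nu_\tau .
\end{equation}
\end{lemma}

\begin{proof}
For smooth \(u\) we have \(\frac d{da}\int u\,d\nu_a=-\int\Box u\,d\nu_a\). So the mean of \(v\) is constant, and \eqref{eq:bochner} gives \(m'=2\int|\nabla v|^2d\nu_a\) and \(m''=4\int|\nabla^2v|^2d\nu_a\ge0\). The inequalities \eqref{eq:poincare} read \(\tau m'(0)\le m(\tau)\le\tau m'(\tau)\).
\end{proof}

\subsection{Monotonicity}

The \emph{score} of \(V\in T_xM\) is \(z_V^\tau=2\tau\nabla_V^x\log K(x,t;\cdot,t-\tau)\). It has mean zero for \(\nu_\tau\), because \(K\) has unit mass. Moreover,
\begin{equation}\label{eq:score}
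    \nabla_VP_{t-\tau,t}\phi\,(x)=\frac1{2\tau}\int_M\phi\,z_V^\tau\,d\nu_\tau,
    \qquad
    g^F_\tau(V,W)=\frac1{2\tau}\int_Mz_V^\tau z_W^\tau\,d\nu_\tau .
\end{equation}
Applying Lemma~\ref{lem:convex} to a score recovers \cite[Theorem~2.5 and Proposition~2.7]{CK}.

\begin{proposition}\label{prop:mono}
For \(0<a\le\tau\) we have \(g^F_\tau\le g^F_a\le g_t\).
\end{proposition}

\begin{proof}
See \S\ref{pf:mono}.
\end{proof}

\subsection{Velocity potentials}

Put \(\nu=\nu_{\tau/2}\) and \(f=f_{\tau/2}\), and let \(\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle\) on \((M,g_{t-\tau/2})\). For \(V\in T_xM\), let \(\psi_V\) be the solution with \(\nu\)-mean zero of
\[
    -\Delta_f\psi_V=\nabla_V^x\log K(x,t;\cdot,t-\tau/2).
\]
It exists because the right side has mean zero, and it depends linearly on \(V\).

\begin{proposition}\label{prop:potential}
For every unit vector \(V\in T_xM\),
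\[
    \tau\int_M(\Delta_f\psi_V)^2d\nu\le1,
    \qquad
    \int_M\bigl(|\nabla\psi_V|-1\bigr)^2d\nu\le\int_M\bigl(1-|\nabla\psi_V|\bigr)\,d\nu\le2D_\tau(V,V).
\]
\end{proposition}

\begin{proof}
See \S\ref{pf:potential}.
\end{proof}

\section{Comparison with the pointed Nash entropy}\label{sec:nash}

\subsection{An entropy inequality for maps to Euclidean space}

The next lemma does not involve a flow. Let \(\gamma_\Lambda\) be the mass of the ball \(\{|\xi|<\Lambda\}\subset\R^n\) for the standard Gaussian measure \((2\pi)^{-n/2}e^{-|\xi|^2/2}d\xi\).

\begin{lemma}\label{lem:abp}
Let \((M^n,g)\) be closed and connected, and let \(d\nu=(2\pi)^{-n/2}e^{-f}dg\) be a probability measure with \(f\) smooth. Let \(\psi:M\to\R^n\) be smooth, with Jacobian \(J=|\det d\psi|\). Then, for every \(\Lambda>0\),
\[
    \int_M\max\Bigl\{n-f+\log(\gamma_\Lambda J),\,-\frac{\Lambda^2}2\Bigr\}\,d\nu
    \le\frac12\int_M|\Delta_f\psi|^2d\nu .
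\]
\end{lemma}

\begin{proof}
See \S\ref{pf:abp}.
\end{proof}

For orientation, take the identity map of Gaussian space and \(\Lambda=\infty\). Both sides then equal \(n/2\).

\subsection{From the Fisher deficit to the entropy}

We use two standard facts. First, \(\Nash_{x,t}(a)\to0\) as \(a\downarrow0\), and
\begin{equation}\label{eq:perelman}
    \frac d{da}\Nash_{x,t}(a)=\int_M\bigl(|\nabla f_a|^2+R\bigr)\,d\nu_a-\frac n{2a}\le0 .
\end{equation}
This comes from Perelman's monotonicity formula \cite{Per}; see \cite[\S5]{BamA}. Second, the maximum principle gives \(R(\cdot,r)\ge-\frac n{2(r-s)}\) on a flow that starts at time \(s\) \cite[Lemma~2.8]{BamA}.

\begin{theorem}[Main theorem]\label{thm:main}
There are \(\delta_n>0\) and \(C_n<\infty\) such that every closed Ricci flow on \([t-\tau,t]\) with \(\tr D_\tau(x,t)\le\delta\le\delta_n\) satisfies
\[
    -C_n\sqrt\delta\le\Nash_{x,t}(\tau/2)\le0 .
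\]
\end{theorem}

\begin{proof}
Insert the velocity potentials into Lemma~\ref{lem:abp}. See \S\ref{pf:main}.
\end{proof}

This contains \cite[Theorem~8.1]{CK}, since \(\sqrt\delta\le\delta^{1/8}\) for \(\delta\le1\). A better rate is available if one also uses Bamler's upper bound for the heat kernel.

\begin{proposition}\label{prop:log}
For \(\delta>0\), Theorem~\ref{thm:main} remains true with \(\delta\log(1/\delta)\) in place of \(\sqrt\delta\).
\end{proposition}

\begin{proof}
See \S\ref{pf:log}.
\end{proof}

\subsection{From the entropy to the Fisher deficit}

The converse is \cite[Theorem~8.3]{CK}.

\begin{theorem}\label{thm:converse}
There are \(c_n\in(0,1)\) and \(C_n<\infty\) such that every closed Ricci flow on \([t-\tau,t]\) satisfies
\[
    \tr D_{c_n\tau}(x,t)\le C_n\bigl(-\Nash_{x,t}(\tau)\bigr)^{1/2}.
\]
\end{theorem}

\begin{proof}
See \S\ref{pf:converse}.
\end{proof}

\section{The equality case}\label{sec:rigidity}

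In the following theorem the flow need not be closed or complete. We fix the initial time \(s\) and write \(K(q,r;y)=K(q,r;y,s)\). We use only that \(K\) is smooth and positive, solves the heat equation in \((q,r)\), and has unit mass in \(y\). The proof of \cite[Theorem~4.1]{CK} relies on these properties as well.

\begin{theorem}\label{thm:rigid}
Let \((M^n,g_r)\) be a connected Ricci flow with \(D_{r-s}\ge0\) on \(M\times(s,t]\). Suppose that the nullspace of \(D_{t-s}\) at some point \((x,t)\) has dimension \(k\ge1\). Then there are smooth functions \(v_1,\dots,v_k\) on \(M\) with the following properties.
\begin{enumerate}
    \item The fields \(\nabla^{g_r}v_i\) do not depend on \(r\in(s,t]\). They are orthonormal and parallel for each \(g_r\), and \(\Rm(\cdot,\cdot)\nabla v_i=0\).
    \item They lie in the nullspace of \(D_{r-s}\) throughout \(M\times(s,t]\), and span it at every point of \(M\times\{t\}\).
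    \item For all \((q,r)\) and \(y\), we have \(\bigl(\nabla_q^2\log K+\frac1{2(r-s)}g_r\bigr)(\nabla v_i,\cdot)=0\).
    \item If one of the metrics \(g_r\) is complete, then on \((s,t]\) the flow is the product of a static \(\R^k\), tangent to the fields \(\nabla v_i\), and a Ricci flow \((N,h_r)\).
\end{enumerate}
\end{theorem}

\begin{proof}
See \S\ref{pf:rigid}.
\end{proof}

Thus the null distribution at time \(t\) is parallel, flat and invariant in time. Lifting (4) gives the splitting of the universal cover stated in \cite{CK}. We also recover \cite[Corollary~4.2]{CK}.

\begin{corollary}
On a closed connected Ricci flow, \(0<g^F_\tau<g_t\) for every \(\tau>0\).
\end{corollary}

\begin{proof}
A function on a closed manifold has a critical point, so Theorem~\ref{thm:rigid}(1) rules out a null vector of \(D_\tau\). For the lower bound we argue as in \cite{CK}. If \(g^F_\tau(V,V)=0\), then the conjugate heat solution \(\nabla_V^xK(x,t;\cdot,r)\) vanishes at \(r=t-\tau\). By backward uniqueness it vanishes for \(t-\tau\le r<t\). Hence \(\nabla_VP_{r,t}\phi(x)=0\) for every smooth \(\phi\), and letting \(r\uparrow t\) gives \(V=0\).
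\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of monotonicity}\label{pf:mono}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
Let \(|V|=1\) and \(\lambda=g^F_\tau(V,V)\). Take \(\phi=z_V^\tau\) in Lemma~\ref{lem:convex}. By \eqref{eq:score},
\begin{equation}\label{eq:endpoints}
    \nabla_Vv(x,t)=\lambda,\qquad m'(0)\ge2\lambda^2,\qquad m(\tau)=2\tau\lambda .
\end{equation}
Convexity gives \(2\tau\lambda^2\le2\tau\lambda\), so \(\lambda\le1\). Thus \(g^F\le g_t\) at every scale. Convexity also gives \(m(a)\le2a\lambda\). By \eqref{eq:score} at scale \(a\) and Cauchy--Schwarz,
\[
    \lambda^2=\Bigl(\frac1{2a}\int_Mv\,z_V^a\,d\nu_a\Bigr)^2\le\frac{m(a)}{2a}\,g^F_a(V,V)\le\lambda\,g^F_a(V,V).\qedhere
\]
\end{proof}

\subsection{Proof of the estimates for the velocity potentials}\label{pf:potential}

\begin{proof}[Proof of Proposition~\ref{prop:potential}]
Rescale so that \(\tau=1\). The first estimate says that \(g^F_{1/2}(V,V)\le1\), which was just proved. Integration by parts and \eqref{eq:score} give, for every smooth \(\phi\),
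\begin{equation}\label{eq:weak}
    \int_M\langle\nabla\psi_V,\nabla\phi\rangle\,d\nu=\nabla_VP_{t-1/2,t}\phi\,(x).
\end{equation}
We test this identity with two functions.

Let \(v,m,\lambda\) be as in \eqref{eq:endpoints}. By convexity \(m(\frac12)\ge\frac12m'(0)\ge\lambda^2\), and therefore
\[
    \int_M|\nabla v|^2d\nu=\tfrac12m'(\tfrac12)\le m(1)-m(\tfrac12)\le2\lambda-\lambda^2\le1 .
\]
For \(\phi=v(\cdot,t-\frac12)\) the right side of \eqref{eq:weak} is \(\lambda\). So Cauchy--Schwarz gives \(\int|\nabla\psi_V|^2d\nu\ge\lambda^2\).

For \(\phi=\psi_V\), \eqref{eq:weak} and \eqref{eq:grad} give \(\int|\nabla\psi_V|^2d\nu\le\int|\nabla\psi_V|\,d\nu\). Hence
\[
    \int_M\bigl(|\nabla\psi_V|-1\bigr)^2d\nu\le1-\int_M|\nabla\psi_V|\,d\nu\le1-\lambda^2\le2(1-\lambda).\qedhere
\]
\end{proof}

\subsection{Proof of the entropy inequality}\label{pf:abp}

\begin{proof}[Proof of Lemma~\ref{lem:abp}]
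The integrand on the left is
\[
    h=\log\max\bigl\{\gamma_\Lambda Je^{n-f},\,e^{-\Lambda^2/2}\bigr\},
\]
which is Lipschitz on \(M\). Suppose that \(\kappa:=\int(h-\frac12|\Delta_f\psi|^2)\,d\nu\) is positive. By Schauder theory there is \(u\in C^2(M)\) with
\[
    \Delta_fu=h-\tfrac12|\Delta_f\psi|^2-\kappa,
\]
since the right side has mean zero. On the open set \(U=\{J>0\}\) the forms \(d\psi_i\) are a coframe. So \(du=\sum_iT_i\,d\psi_i\) defines a \(C^1\) map \(T:U\to\R^n\).

Fix \(\xi\in\R^n\) with \(|\xi|<\Lambda\), and let \(q\) be a minimum point of \(u-\xi\cdot\psi\). At \(q\) the gradient of this function vanishes and its Hessian \(A\) is nonnegative. Hence, at \(q\),
\begin{equation}\label{eq:contact}
    0\le\tr A=\Delta_f(u-\xi\cdot\psi)
    =h-\tfrac12|\Delta_f\psi|^2-\xi\cdot\Delta_f\psi-\kappa
    \le h+\tfrac12|\xi|^2-\kappa .
\end{equation}
In particular \(h(q)>-\Lambda^2/2\). It follows that \(e^h=\gamma_\Lambda Je^{n-f}\) at \(q\), that \(q\in U\), and that \(T(q)=\xi\).

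Differentiating the definition of \(T\) gives \(A=\sum_idT_i\otimes d\psi_i\) at \(q\). Apply \(\mu\le e^{\mu-1}\) to the eigenvalues of \(A\), and then use \eqref{eq:contact}:
\[
    J\,|\det dT|=\det A\le e^{\tr A-n}\le\gamma_\Lambda J\,e^{-f+|\xi|^2/2-\kappa}.
\]
Thus \(q\) belongs to the Borel set
\[
    \Gamma=\bigl\{e^{-|T|^2/2}|\det dT|\le\gamma_\Lambda e^{-\kappa}e^{-f}\bigr\}\subset U .
\]
We have shown that \(T(\Gamma)\) contains the ball \(\{|\xi|<\Lambda\}\). By the area formula,
\[
    \gamma_\Lambda\le(2\pi)^{-n/2}\int_\Gamma e^{-|T|^2/2}|\det dT|\,dg\le\gamma_\Lambda e^{-\kappa},
\]
which contradicts \(\kappa>0\).
\end{proof}

\subsection{Proof of the main theorem}\label{pf:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from \eqref{eq:perelman}. For the lower bound we may assume \(\tau=1\) and \(\delta>0\). We work at time \(t-\frac12\), where \(d\nu=(2\pi)^{-n/2}e^{-f}dg\) and \(R\ge-n\). Put \(\Nash=\Nash_{x,t}(\frac12)\) and \(F=f-\Nash-\frac n2\), so that \(F\) has mean zero. By \eqref{eq:poincare} and \eqref{eq:perelman},
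\begin{equation}\label{eq:varF}
    \int_MF^2d\nu\le\int_M|\nabla f|^2d\nu\le2n .
\end{equation}

Choose an orthonormal basis \(e_1,\dots,e_n\) of \(T_xM\), and let \(\psi=(\psi_{e_1},\dots,\psi_{e_n})\). Define
\[
    \omega=\max_V\bigl||\nabla\psi_V|-1\bigr|,
    \qquad
    \Omega=\Bigl\{\omega\le\frac1{12n}\Bigr\},
    \qquad
    \beta=\nu(M\setminus\Omega),
\]
where \(V\) ranges over the unit vectors \(e_i\) and \((e_i+e_j)/\sqrt2\), \(i<j\). Since \(D_1\ge0\), each of these has \(D_1(V,V)\le\delta\). Proposition~\ref{prop:potential} and Chebyshev's inequality give
\begin{equation}\label{eq:inputs}
    \int_M|\Delta_f\psi|^2d\nu\le n,\qquad\int_M\omega^2d\nu\le C\delta,\qquad\beta\le C\delta .
\end{equation}
Let \(G_{ij}=\langle\nabla\psi_{e_i},\nabla\psi_{e_j}\rangle\), so that \(J^2=\det G\). On \(\Omega\), polarization bounds the entries of \(G-I\) by \(6\omega\). Its eigenvalues are therefore at most \(6n\omega\le\frac12\) in absolute value, and \(|\log J|\le C\omega\) on \(\Omega\).

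Now apply Lemma~\ref{lem:abp}. Bound the maximum from below by its first entry on \(\Omega\), and by its second entry elsewhere. Since \(n-f=\frac n2-\Nash-F\) and \(\int F\,d\nu=0\), the result is
\begin{equation}\label{eq:master}
    (1-\beta)\bigl(-\Nash+\log\gamma_\Lambda\bigr)
    \le\frac{n+\Lambda^2}2\,\beta-\int_\Omega\log J\,d\nu-\int_{M\setminus\Omega}F\,d\nu .
\end{equation}
Take \(\Lambda^2=\delta^{-1/2}\). By \eqref{eq:varF}, \eqref{eq:inputs} and Cauchy--Schwarz, each of the three terms on the right is at most \(C\sqrt\delta\). Also \(1-\gamma_\Lambda\le n/\Lambda^2=n\sqrt\delta\). If \(\delta_n\) is small, then \(\beta\le\frac12\) and \(\log\gamma_\Lambda\ge-2n\sqrt\delta\). Hence \(-\Nash\le C\sqrt\delta\).
\end{proof}

\subsection{Proof of the almost linear rate}\label{pf:log}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
We estimate \eqref{eq:master} more carefully. By \cite[Theorem~7.1]{BamA}, a bound \(R\ge-n\) on \(M\times[t-\frac12,t]\) implies \(K(x,t;\cdot,t-\frac12)\le Ce^{-\Nash}\). That is, \(F\ge-C\), so the last term in \eqref{eq:master} is at most \(C\delta\).

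Put \(S=\sum_i(|\nabla\psi_{e_i}|-1)\). On \(\Omega\), Taylor's formula gives \(\log J\ge\frac12\tr(G-I)-C\omega^2\ge S-C\omega^2\). Off \(\Omega\) we have \(S\le n\omega\le C\omega^2\). Hence, by Proposition~\ref{prop:potential} and \eqref{eq:inputs},
\[
    \int_\Omega\log J\,d\nu\ge\int_M(S-C\omega^2)\,d\nu\ge-C\delta .
\]
Finally take \(\Lambda^2=4\log(1/\delta)\). Then \(1-\gamma_\Lambda\le2^{n/2}e^{-\Lambda^2/4}=2^{n/2}\delta\), and \eqref{eq:master} gives \(-\Nash\le C\delta\log(1/\delta)\) for small \(\delta\).
\end{proof}

\subsection{Proof of the converse estimate}\label{pf:converse}

We use two results of Bamler for closed flows, both also used in the proof in \cite{CK} in some form.
\begin{itemize}
    \item There is \(\varepsilon=\varepsilon(n)\in(0,1)\) such that \(\Nash_{x,t}(\tau)\ge-\varepsilon\) implies \(|\Rm|\le(\varepsilon^2\tau)^{-1}\) on \(B_{g_t}(x,\varepsilon\sqrt\tau)\times[t-\varepsilon^2\tau,t]\) \cite[Theorem~10.2]{BamA}.
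    \item At every point and scale, \(\int_M|\nabla_x\log K|^4d\nu_\tau\le C\tau^{-2}\) \cite[Proposition~4.2]{BamA}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let \(c_n=\varepsilon^2\). Since \(\tr D\le n\), we may assume \(\Nash_{x,t}(\tau)\ge-\varepsilon\). Rescale and translate so that \(c_n\tau=1\) and \(t=1\). Then \(|\Rm|\le1\) on \(B_{g_1}(x,1)\times[0,1]\).

Shi's estimates and a smoothing of the distance function provide a standard cutoff function \(\eta:M\times[\frac12,1]\to[0,1]\). It vanishes at time \(\frac12\) and outside \(B_{g_1}(x,\frac12)\), and it satisfies \(\eta(x,1)=1\) and \(|\nabla\eta|+|\Box\eta|\le C\). For any tensor \(Z\), Young's inequality gives
\begin{equation}\label{eq:cutoff}
    \Box\bigl(\eta^2|Z|^2\bigr)\le\eta^2\bigl(\Box|Z|^2+2|\nabla Z|^2\bigr)+C|Z|^2 .
\end{equation}
Below, \(K=K(q,r;y,0)\) with \(\frac12\le r\le1\). Derivatives are in \((q,r)\), and integrals are in \(y\).

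\emph{Step 1: the function \(H=\int|\nabla^2\log K|^2K\,dg_0\) satisfies \(\eta^2H\le C\).}
Let \(v=P_{0,r}\phi\) with \(\phi\) smooth. Its Hessian solves the Lichnerowicz heat equation \cite[Chapter~2]{CLN}, so
\[
    \Box|\nabla^2v|^2\le-2|\nabla^3v|^2+C|\Rm||\nabla^2v|^2 .
\]
By \eqref{eq:cutoff} and \eqref{eq:bochner}, \(\eta^2|\nabla^2v|^2+C_1|\nabla v|^2\) is a subsolution for some \(C_1=C_1(n)\). At time \(\frac12\) it is at most \(C_1P_{0,1/2}(\phi^2)\), by \eqref{eq:poincare}. The maximum principle gives
\[
    \eta^2|\nabla^2v|^2\le C_1P_{0,r}(\phi^2).
\]
Fix \((q,r)\) and an orthonormal frame there, and choose \(\phi=\nabla_i\nabla_jK/K\). At \((q,r)\), both \(\nabla_i\nabla_jv\) and \(P_{0,r}(\phi^2)\) equal \(\int\phi^2K\,dg_0\). Hence \(\eta^2\int\phi^2K\,dg_0\le C_1\). Since \(\nabla_i\nabla_j\log K=\phi-\nabla_i\log K\,\nabla_j\log K\), the fourth-moment bound finishes this step.

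\emph{Step 2: comparison.}
Put \(\Nash^*(q,r)=\Nash_{q,r}(r)\le0\) and
\[
    E(q,r)=\frac{\tr D_r(q,r)}{2r}=\frac n{2r}-\int_M\frac{|\nabla K|^2}K\,dg_0\in[0,n].
\]
A positive heat solution satisfies \(\Box(K\log K)=-|\nabla K|^2/K\) and \(\Box(|\nabla K|^2/K)=-2K|\nabla^2\log K|^2\). Integrating in \(y\), as in \cite[Theorem~5.9]{BamA} and \cite[\S3]{CK}, we get
\[
    \Box\Nash^*=-E,\qquad\Box E=2H-\frac n{2r^2}\le2H .
\]
By \eqref{eq:cutoff} and Step 1, \(\Box(\eta^2E^2)\le4\eta^2HE+CE^2\le C_2E\). So \(\eta^2E^2+C_2\Nash^*\) is a subsolution, and it is nonpositive at time \(\frac12\). Evaluating it at \((x,1)\) and using \eqref{eq:perelman} gives
\[
    \tfrac14\bigl(\tr D_1(x,1)\bigr)^2\le-C_2\Nash_{x,1}(1)\le-C_2\Nash_{x,1}(\tau).\qedhere
\]
\end{proof}

\subsection{Proof of rigidity}\label{pf:rigid}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Write \(\rho=r-s\) and \(d\nu=K(q,r;\cdot)\,dg_s\). For a bounded function \(\phi\), set
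\[
    v=\int_M\phi\,d\nu,\qquad\Theta_\phi=\int_M\phi^2d\nu-v^2-2\rho|\nabla v|^2 .
\]
Interior estimates bound the derivatives of \(K(\cdot,\cdot;y)\) by its integral over a backward parabolic cylinder, so we may differentiate under the integral sign. From \eqref{eq:bochner}, and by expanding a square using \eqref{eq:score}, we obtain
\begin{equation}\label{eq:theta}
    \Box\Theta_\phi=4\rho|\nabla^2v|^2,
    \qquad
    \Theta_\phi=\int_M\bigl(\phi-v-2\rho\nabla^q_{\nabla v}\log K\bigr)^2d\nu+2\rho D_\rho(\nabla v,\nabla v).
\end{equation}
Thus \(\Theta_\phi\) is a nonnegative supersolution.

Let \(V\) be a null vector of \(D_{t-s}\) at \((x,t)\), and let \(\phi=z_V^{t-s}\) be its score. Suppose first that \(\phi\) is bounded, as it is when \(M\) is closed. By \eqref{eq:score}, at \((x,t)\) we have \(v=0\), \(\nabla v=V\) and \(\Theta_\phi=0\). The strong maximum principle gives \(\Theta_\phi\equiv0\). By \eqref{eq:theta},
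\begin{equation}\label{eq:equality}
    \nabla^2v=0,\qquad
    \phi(y)-v(q,r)=2\rho\nabla^q_{\nabla v}\log K(q,r;y),\qquad
    D_\rho(\nabla v,\nabla v)=0
\end{equation}
on \(M\times(s,t]\). In particular \(\partial_rv=\Delta v=0\). Differentiating the second identity in \(q\) gives (3).

The same conclusions hold if \(\phi\) is unbounded. Let \(\phi_j\) be its truncations; then \(\Theta_{\phi_j}(x,t)\to0\) by \eqref{eq:score}. On a compact subset of \(M\times(s,t)\), the local Harnack inequality bounds \(K(q,r;y)\) by a fixed multiple of \(K(x,t;y)\). Hence, for \(r<t\), \(v\) and \(\Theta_\phi\) are defined and \(\Theta_{\phi_j}\to\Theta_\phi\) locally smoothly. If \(\Theta_\phi\) were positive somewhere, comparison with one fixed solution of a Dirichlet problem would keep \(\Theta_{\phi_j}(x,t)\) away from zero. So \eqref{eq:equality} and (3) hold for \(r<t\), and \(v\) is independent of time.

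By continuity, (3) and the first two identities in \eqref{eq:equality} extend to \(r=t\). The third identity then follows from (3) and \(\int\nabla^2K\,dg_s=0\). At \((x,t)\), taking means in the second identity shows that \(v=0\) and that \(V-\nabla v\) has zero score. This vector is also null for \(D_{t-s}\), so \(\nabla v=V\).

Now apply the construction to an orthonormal basis of the nullspace at \((x,t)\), obtaining \(v_1,\dots,v_k\). The fields \(\nabla v_i\) are parallel, so \(\Rm(\cdot,\cdot)\nabla v_i=0\) and \(\partial_r\nabla v_i=2\Ric(\nabla v_i)=0\). Their inner products are therefore constant in space and time, which proves (1). The nullspace at any point \((q,t)\) contains these \(k\) fields. Exchanging the roles of \(x\) and \(q\) shows that its dimension is exactly \(k\), which proves (2).

Finally, if some \(g_r\) is complete, the commuting fields \(\nabla v_i\) are complete. Their flows identify \(M\) with \(\R^k\times N\), where \(N=\{v_1=\dots=v_k=0\}\). By (1), this identification is independent of time and carries each \(g_r\) to \(g_{\R^k}+g_r|_N\). This proves (4).
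\end{proof}

\end{document}
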